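\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\H{{\mathbb H}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\sB{{\mathcal B}}
\def\dist{\operatorname{dist}}
\def\one{{\mathbf 1}}

\begin{document}

\title{Free Groups in Lattices: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L.~Bowen proved that a homomorphism from a finitely generated free group to a locally compact group can be perturbed slightly so that it carries a finite index subgroup into any prescribed uniform lattice. He proved the same for convex cocompact free groups and nonuniform lattices in $SO(n,1)$. We give one short argument for both statements. It copies finitely many finite pieces of orbits and reconnects their loose ends. The pieces exist because a bounded function with rational vector values and mean zero has finitely many values that add up to zero.
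\end{abstract}

\maketitle
\noindent {\bf MSC}: 20E05, 20E07, 22D40, 22E40.\\
{\bf Keywords}: free group, lattice, pseudo-orbit, mass transport.

\section{Introduction}

Which subgroups of a locally compact group $G$ can be imitated inside a given lattice $\Gamma<G$? For an infinite cyclic subgroup, Poincar\'e recurrence gives an answer: follow an orbit in $\Gamma\backslash G$ until it nearly returns, and close it up with a small jump. For a free group of higher rank, the orbits of all the generators have to be closed up at once. Bowen \cite{Bo09} showed how to do this, and the aim of this paper is to simplify his proof.

We recall his definitions. Let $G$ be a locally compact, metrizable, unimodular group, with a left-invariant metric $d$ that induces the topology. Let $F$ be a free group with finite basis $S^+$, put $S=S^+\cup (S^+)^{-1}$, and let $\phi:F\to G$ be a homomorphism. An {\it $\epsilon$-perturbation} of $\phi$ is a map $\phi_\epsilon:F\to G$ with
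$$d\big(\phi_\epsilon(fs),\phi_\epsilon(f)\phi(s)\big)\le\epsilon \qquad (f\in F,\ s\in S).$$
Such a map is {\it virtually a homomorphism into $\Gamma$} when some subgroup $F'<F$ of finite index satisfies $\phi_\epsilon(F')\subset\Gamma$ and
$$\phi_\epsilon(f_1f_2)=\phi_\epsilon(f_1)\phi_\epsilon(f_2)\qquad (f_1\in F',\ f_2\in F).$$
The main theorem of \cite{Bo09} has two parts.

\begin{thm}[Uniform case]\label{thm:uniform}
If $\Gamma<G$ is discrete and cocompact, then for each $\epsilon>0$ some $\epsilon$-perturbation of $\phi$ is virtually a homomorphism into $\Gamma$.
\end{thm}

\begin{thm}[Nonuniform case]\label{thm:nonuniform}
The same conclusion holds if $G=SO(n,1)$, $\Gamma<G$ is any lattice, and $\phi$ is the inclusion of a convex cocompact free subgroup $F<G$.
\end{thm}

We prove both by the following construction. Cover a large compact part of $\Gamma\backslash G$ by finitely many small cells. Cut each $F$-orbit along all the edges that have both endpoints in these cells. Almost every orbit falls into finite pieces, which in the uniform case are single points. Assign to each piece the vector that records, for every cell and generator, the number of loose ends arriving minus the number leaving. This vector, divided by the size of the piece, has mean zero. So the vectors of some finite family of pieces sum to zero, and the loose ends of that family can be rejoined inside the cells. The result is a finite $F$-set, and $F'$ is a point stabilizer.

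\subsection{Earlier work}

Bowen codes the action of $F$ on $\Gamma\backslash G$ by a subshift. He obtains a periodic point from an integral solution of a system of weight equations, by the method of \cite{Bo03}. Lackenby \cite[\S 5]{La10} reinterprets part of this proof for cocompact lattices in $PSL_2(\C)$. Kerr and Nowak \cite[\S 5]{KN12}, with a short argument that they credit to Hanfeng Li, approximate measure-preserving actions of free groups on compact spaces by finite actions. When $\Gamma\backslash G$ is compact, our construction reduces to the linear algebra in these papers, and we claim nothing new for that case taken alone.

The only earlier proof of theorem \ref{thm:nonuniform} that we know is in \cite[\S\S 4--5]{Bo09}, and it needs a second layer of machinery. The whole noncompact quotient is partitioned, which gives a subshift on infinitely many symbols. Its weight is decomposed into countably many contributions indexed by patterns. A lemma on convex cones, proved by two hyperplane arguments, replaces this sum by a finite one. The new sum is checked to be a weight, and is then passed to the machinery of the uniform case to be made integral and turned into a periodic point.

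We keep two of Bowen's ideas: almost all cusp excursions are finite (lemma \ref{lem:cusp} is his lemma, without the partition), and they interact with the compact part through finitely many linear conditions. The simplification comes from leaving the cusps unpartitioned and copying the excursions from true orbits, so that there are no equations to solve or verify in the cusps. One rounding step (lemma \ref{lem:zero}) then gives finiteness and integrality together. Subshifts, weights, patterns and separating hyperplanes all disappear, and the combinatorial argument is carried out only once.

Lemma \ref{lem:zero} is a rational relative of Bowen's cone lemma and of Richter's theorem on finitely supported quadrature \cite{Ri57}. Lemma \ref{lem:average} is an instance of the mass transport principle \cite{Ha97,BLPS99}. Both are proved below. Beyond basic facts about Haar measure and hyperbolic space, we quote only two classical results, stated in \S\ref{sec:nonuniform}. Both are also used in \cite{Bo09}.

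\subsection{Organization}

Section \ref{sec:core} carries out the cutting and rejoining for an arbitrary measure-preserving action. Section \ref{sec:uniform} converts the resulting finite $F$-set into a perturbation, which gives theorem \ref{thm:uniform}. Section \ref{sec:nonuniform} checks that the pieces are finite in the setting of theorem \ref{thm:nonuniform}.

\section{Finite Pseudo-orbits}\label{sec:core}

In this section $F$ acts on the right of a probability space $(Y,\mu)$, preserving $\mu$.

\begin{defn}
Let $A\subset Y$ be measurable and let $y\in Y$. For $f\in F$ and $s\in S$, join $f$ to $fs$ unless $yf$ and $yfs$ both lie in $A$. The {\it cluster} $T(y)\subset F$ of $y$ {\it relative to $A$} is the component of the identity $id$ in this graph.
\end{defn}

The sets $\{y : f\in T(y)\}$ are measurable. The graph of $yf$ is the graph of $y$ translated on the left by $f^{-1}$, so
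\begin{equation}\label{eqn:shift}
f\in T(y)\iff f^{-1}\in T(yf),\quad\text{and in this case } T(yf)=f^{-1}T(y).
\end{equation}

\begin{thm}\label{thm:core}
Let $P_1,\dots,P_m\subset Y$ be disjoint measurable sets with union $A$ and with $\mu(P_1)>0$. Suppose that almost every cluster relative to $A$ is finite. Then there are a finite right $F$-set $K$ and points $y_k\in Y$ $(k\in K)$, at least one of them in $P_1$, with the following property. For all $k\in K$ and $s\in S^+$, the points $y_ks$ and $y_{k\cdot s}$ are either equal or in the same set $P_i$.
\end{thm}

After discarding an invariant null set, we may assume that all clusters are finite. We need two lemmas.

\begin{lem}\label{lem:zero}
Let $v:Y\to\Q^D$ be bounded and measurable with $\int v\,d\mu=0$. Then there are points $z_1,\dots,z_J\in Y$, not necessarily distinct, with $z_1\in P_1$ and $v(z_1)+\dots+v(z_J)=0$.
\end{lem}

\begin{proof}
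List the values that $v$ takes with positive probability as $v_1,v_2,\dots$, and let $a_1,a_2,\dots$ be their probabilities. Then $\sum_i a_iv_i=0$. Since $\mu(P_1)>0$, we can arrange that $v_1=v(z_1)$ with $z_1\in P_1$. If $v_1=0$ we are done. Otherwise, order the list so that $v_1,\dots,v_r$ is a basis of its real span. By dominated convergence,
$$w_N:=\sum_{i>r}\frac{\lfloor Na_i\rfloor}{N}\,v_i\ \longrightarrow\ \sum_{i>r}a_iv_i=-\sum_{i\le r}a_iv_i \qquad (N\to\infty).$$
The sum defining $w_N$ has at most $N$ nonzero terms. So $w_N$ is a rational vector, and its coordinates in the basis $v_1,\dots,v_r$ are rational. For large $N$ they are all negative. Clearing denominators gives a finite relation $\sum_i b_iv_i=0$ with integers $b_i\ge0$ and $b_1>0$. For each $i$, take $b_i$ copies of a point where $v=v_i$, using $z_1$ for $i=1$.
\end{proof}

\begin{lem}\label{lem:average}
A bounded measurable function $h:Y\to\R^D$ has the same integral as its cluster average
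$$\bar h(y)=\frac1{|T(y)|}\sum_{f\in T(y)}h(yf).$$
\end{lem}

\begin{proof}
Let $\rho(y,f)=1/|T(y)|$ if $f\in T(y)$, and $\rho(y,f)=0$ otherwise. Then $\sum_f\rho(y,f)=1$, and $\rho(y,f)=\rho(yf,f^{-1})$ by (\ref{eqn:shift}). As $\mu$ is invariant,
\[
\int\bar h\,d\mu=\sum_{f}\int\rho(yf,f^{-1})h(yf)\,d\mu=\sum_{f}\int\rho(y,f^{-1})h(y)\,d\mu=\int h\,d\mu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:core}]
Let $h(y)$ be the integer vector with coordinates
$$\one_{P_i}(ys)-\one_{P_i}(y)\qquad(1\le i\le m,\ s\in S^+).$$
It has integral zero because $\mu$ is invariant. By the two lemmas, there are $z_1,\dots,z_J$ with $z_1\in P_1$ and $\sum_j\bar h(z_j)=0$.

Let $M$ be a common multiple of the numbers $|T(z_j)|$. Let $K$ be the disjoint union, over all $j$, of $M/|T(z_j)|$ copies of $T(z_j)$. If $k$ is a copy of $f\in T(z_j)$, put $y_k=z_jf$. The point $z_1\in P_1$ is one of the $y_k$. Moreover $\sum_k h(y_k)=M\sum_j\bar h(z_j)=0$, which says that
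\begin{equation}\label{eqn:count}
\#\{k : y_ks\in P_i\}=\#\{k : y_k\in P_i\}\qquad(1\le i\le m,\ s\in S^+).
\end{equation}

Fix $s\in S^+$. We define a permutation $k\mapsto k\cdot s$ of $K$. Suppose first that $y_ks\notin A$, where $k$ is a copy of $f\in T(z_j)$. Then $f$ is joined to $fs$, and we let $k\cdot s$ be the element $fs$ of the same copy of $T(z_j)$. Thus $y_{k\cdot s}=y_ks$. This rule is a bijection from $\{k : y_ks\notin A\}$ to $\{k : y_k\notin A\}$: its inverse is $f\mapsto fs^{-1}$, since $f$ is joined to $fs^{-1}$ whenever $z_jf\notin A$. Complete the permutation by choosing, for each $i$, any bijection from $\{k : y_ks\in P_i\}$ to $\{k : y_k\in P_i\}$. This is possible by (\ref{eqn:count}).

Because $S^+$ is a basis of $F$, these permutations extend to a right action of $F$ on $K$. It has the required property by construction.
\end{proof}

\section{The Uniform Case}\label{sec:uniform}

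Let $\Gamma<G$ be any lattice, and let $\mu$ be the $G$-invariant probability measure on $Y=\Gamma\backslash G$. The group $F$ acts on $Y$ by $yf=y\phi(f)$.

\begin{prop}\label{prop:criterion}
Suppose that almost every cluster relative to some compact set $C\subset Y$ is finite. Then for each $\epsilon>0$ some $\epsilon$-perturbation of $\phi$ is virtually a homomorphism into $\Gamma$.
\end{prop}

If $Y$ is compact we may take $C=Y$, and then every cluster is $\{id\}$. So the proposition contains theorem \ref{thm:uniform}.

\begin{proof}
Choose an open neighborhood $U=U^{-1}$ of the identity in $G$ such that, for each $s\in S$, every element of $U\phi(s)U$ is within $\epsilon$ of $\phi(s)$. Cover $C$ by open sets $p_1U,\dots,p_mU$, where $p_i\in Y$ and $p_1=\Gamma$. Put $P_i=p_iU\setminus\bigcup_{j<i}p_jU$. The set $P_1$ is open and nonempty, so $\mu(P_1)>0$. The union $A$ of the $P_i$ contains $C$, so clusters relative to $A$ are contained in clusters relative to $C$. Theorem \ref{thm:core} now provides $K$, the points $y_k$, and an element $k_0\in K$ with $y_{k_0}\in P_1$.

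Set $x_k=p_i$ if $y_k\in P_i$, and $x_k=y_k$ if $y_k\notin A$. Then $x_{k_0}=\Gamma$. For $k\in K$ and $s\in S^+$ we have $y_k\in x_kU$ and $y_k\phi(s)\in x_{k\cdot s}U$. Hence there is an element $c(k,s)\in U\phi(s)U$ with $x_kc(k,s)=x_{k\cdot s}$. Define $c(k\cdot s,s^{-1})=c(k,s)^{-1}$, which lies in $U\phi(s^{-1})U$. Then
\begin{equation}\label{eqn:c}
d\big(c(k,s),\phi(s)\big)\le\epsilon\quad\text{and}\quad x_kc(k,s)=x_{k\cdot s}\qquad(k\in K,\ s\in S).
\end{equation}

For $s\in S$, put $(g,k)\cdot s=(g\,c(k,s),\,k\cdot s)$. The maps given by $s$ and $s^{-1}$ are mutually inverse, so this defines a right action of $F$ on $G\times K$. Define $\phi_\epsilon$ by
$$(id,k_0)\cdot f=\big(\phi_\epsilon(f),\,k_0\cdot f\big).$$
Then $\phi_\epsilon(fs)=\phi_\epsilon(f)\,c(k_0\cdot f,s)$. Since $d$ is left-invariant, the first half of (\ref{eqn:c}) shows that $\phi_\epsilon$ is an $\epsilon$-perturbation of $\phi$. The second half gives $\Gamma\phi_\epsilon(f)=x_{k_0\cdot f}$, by induction on the length of $f$.

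Let $F'$ be the stabilizer of $k_0$. It has finite index because $K$ is finite. If $f_1\in F'$ then $\Gamma\phi_\epsilon(f_1)=x_{k_0}=\Gamma$, so $\phi_\epsilon(f_1)\in\Gamma$. Finally, the action of $F$ commutes with left multiplication by $G$ on the first coordinate. So for $f_1\in F'$ and $f_2\in F$,
$$(id,k_0)\cdot f_1f_2=\big(\phi_\epsilon(f_1),k_0\big)\cdot f_2=\big(\phi_\epsilon(f_1)\phi_\epsilon(f_2),\,k_0\cdot f_2\big).$$
That is, $\phi_\epsilon(f_1f_2)=\phi_\epsilon(f_1)\phi_\epsilon(f_2)$.
\end{proof}

\section{The Nonuniform Case}\label{sec:nonuniform}

Now let $G=SO(n,1)$, and let $\Gamma$ and $F$ be as in theorem \ref{thm:nonuniform}. We may assume that $n\ge2$, since every lattice is cocompact when $n=1$. The group $G$ acts properly and transitively on $\H^n$ by isometries. We use two classical results.

\begin{enumerate}
\item[(a)] There is a countable $\Gamma$-invariant family $\sB$ of pairwise disjoint open horoballs such that $\Gamma$ acts cocompactly on $X=\H^n\setminus\bigcup_{B\in\sB}B$. This allows $\Gamma$ to have torsion. See \cite{GR70,Bw93}.
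\item[(b)] The limit set of a convex cocompact group either is all of $\partial\H^n$ or has Lebesgue measure zero. See \cite{Ah66} for $n=3$ and \cite{Ch78,Tu84} for general $n$.
\end{enumerate}

The limit set $\Lambda$ of $F$ is homeomorphic to the boundary of a free group, so it is totally disconnected. By (b), it has measure zero.

\begin{lem}\label{lem:cusp}
There is a compact set $C\subset\Gamma\backslash G$ relative to which almost every cluster is finite.
\end{lem}

\begin{proof}
Fix $o\in\H^n$ and $\ell\ge0$ with $\dist(o,so)\le\ell$ for all $s\in S$. Let
$$C=\{\Gamma g : \dist(go,X)\le\ell\}.$$
This set is compact by (a) and the properness of the action of $G$.

Suppose that $T=T(\Gamma g)$ is infinite. If $f$ is joined to $fs$, then the points $gfo$ and $gfso$ are within $\ell$ of each other, and one of them is farther than $\ell$ from $X$. The segment between them therefore misses $X$, and so lies in a single horoball of $\sB$. Since $T$ is connected and the horoballs are disjoint, all of $gTo$ lies in one $B\in\sB$. As $F$ is discrete and $T$ is infinite, $gTo$ accumulates at a point of $g\Lambda$. The only point of $\partial\H^n$ in the closure of $B$ is its center $\xi_B$. Hence $\xi_B\in g\Lambda$.

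For $\xi\in\partial\H^n$, let $E_\xi=\{g\in G : \xi\in g\Lambda\}$. Each $g\Lambda$ has Lebesgue measure zero, so by Fubini's theorem $E_\xi$ has Haar measure zero for almost every $\xi$. This then holds for every $\xi$, because $E_{g\xi}=gE_\xi$ and $G$ is transitive on $\partial\H^n$. Thus $T(\Gamma g)$ is finite for all $g$ outside the null set $\bigcup_{B\in\sB}E_{\xi_B}$.
\end{proof}

Lemma \ref{lem:cusp} and proposition \ref{prop:criterion} together give theorem \ref{thm:nonuniform}.

\end{document}
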